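# Curvature of fractional generators on compact groups: mixing times and Hadamard squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion on a flat torus has zero Bakry–Émery curvature. Its fractional powers are nonlocal, and their curvature depends on the global geometry. On the circle it is the best constant $\kappa$ in $R\circ R\succeq\kappa R$, where $R$ is the covariance matrix of fractional Brownian motion and $\circ$ is the Hadamard product. Numerical work of Fontes suggests that this constant stays positive as the matrix grows. We prove this for every Hurst index, and we determine the order of the curvature in a general setting. For a conjugation-invariant symmetric semigroup on a compact group, the generator's power of order $a\in(0,1)$ has curvature comparable to $t_{\rm mix}^{-a}$. Here $t_{\rm mix}$ is the total variation mixing time of the original semigroup, and the constants depend only on $a$. In particular, $-(-\Delta)^a$ on the $d$-dimensional torus has curvature of order $(\log(d+1))^{-a}$. On the circle we also obtain the exact first-order behavior as $a\to1$.

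## 1. Introduction

### 1.1. Bakry–Émery curvature

A Markov generator $L$ defines the bilinear forms
$$
\Gamma(f,h)=\tfrac12\{L(fh)-fLh-hLf\},\qquad \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),
$$
where $\Gamma(f)=\Gamma(f,f)$. The *curvature* of $L$ is the largest $\kappa$ such that
$$
\Gamma_2(f)\ge\kappa\,\Gamma(f)\quad\text{everywhere, for all test functions } f. \tag{1}
$$
For the Laplace–Beltrami operator it is the infimum of the Ricci curvature. Positive curvature gives exponential decay of gradients along the semigroup and local Poincaré inequalities [3, 4].

### 1.2. Nonlocal generators

Less is known about (1) for jump processes. The curvature is nonnegative when the jumps commute with the generator; see [8] for abelian Cayley graphs. The fractional Laplacian on Euclidean space satisfies no finite-dimensional refinement of (1) [10]. These results do not say when the curvature is strictly positive, or how large it is.

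### 1.3. Hadamard squares of fractional covariances

Fontes [7] connected the question on the circle with fractional Brownian motion. For $0<\gamma<2$, let
$$
R_\gamma(n,n')=\tfrac12\big(|n|^\gamma+|n'|^\gamma-|n-n'|^\gamma\big) \tag{2}
$$
be the covariance of that process with Hurst index $\gamma/2$. On Fourier modes, the forms $\Gamma$ and $\Gamma_2$ of $-(-\Delta)^{\gamma/2}$ have kernels $R_\gamma$ and $R_\gamma\circ R_\gamma$. Let $\kappa(\gamma,N)$ be the largest $\kappa$ such that
$$
R_\gamma\circ R_\gamma\succeq\kappa R_\gamma\quad\text{on }\{1,\dots,N\}. \tag{3}
$$
Theorem 5.3 of [7] gives $\kappa(1,N)=1$, the case of independent increments. For other $\gamma$, computations up to $N=300$ indicate that $\kappa(\gamma,N)$ decreases to a positive limit. They are reported there in support of Conjecture 5.7.

### 1.4. Goals, contributions and outline

This paper has three contributions.

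First, we determine the curvature of fractional generators on compact groups, up to constants that depend only on the order (Theorem 1, Section 3). It is governed by the mixing time, which can be much larger than the inverse spectral gap. This gives the sharp dependence on the dimension for tori and hypercubes.

Second, we prove that $\inf_N\kappa(\gamma,N)>0$ for every $\gamma\in(0,2)$, with a lower bound that is attained at $\gamma=1$ (Theorem 2, Section 4). The curvature is also positive when frequencies of both signs are allowed.

Third, we find the exact asymptotics of both constants as $\gamma\to2$ (Theorem 3, Section 4).

We do not obtain a closed form for the curvature at a general order. The setting is described in Section 2, and the proofs are in the Appendix.

## 2. Fractional generators on compact groups

Let $G$ be a nontrivial compact metrizable group with identity $e$ and Haar probability measure $m$. Let $(\mu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of probability measures on $G$, with $\mu_0=\delta_e$. Write
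$$
P_tf(g)=\int f(gx)\,\mu_t(dx).
$$
Two assumptions are in force throughout.

**Assumption (A1).** Each $\mu_t$ is invariant under inversion and under conjugation.

By Schur's lemma, $P_t$ then multiplies the matrix coefficients of an irreducible representation $\rho$ by $e^{-t\lambda_\rho}$, for some $\lambda_\rho\ge0$.

**Assumption (A2).** We have $\lambda_\rho>0$ for every nontrivial $\rho$, and $\sum_\rho(\dim\rho)^2e^{-t\lambda_\rho}<\infty$ for all $t>0$.

Hence $\mu_t$ has a continuous density $p_t$ for $t>0$, and the spectral gap $\lambda_*=\min_{\rho\ne1}\lambda_\rho$ is positive. Put
$$
D(t)=\tfrac12\|p_t-1\|_{L^1(m)},\qquad t_{\rm mix}=\inf\{t>0:D(t)\le\tfrac14\}.
$$
The function $D$ is continuous and nonincreasing. It tends to $0$ at infinity, and $D(0+)\ge\frac12$. So $0<t_{\rm mix}<\infty$ and $D(t_{\rm mix})\le\frac14$.

**Example 1.** The assumptions hold for Brownian motion on any flat torus, and on any compact connected Lie group with a bi-invariant metric. They also hold for every irreducible, symmetric, conjugation-invariant continuous-time random walk on a finite group.

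Let $\mathcal P$ be the algebra of real-valued finite linear combinations of matrix coefficients. It is dense in the real continuous functions on $G$. Each of its elements lies in a finite-dimensional subspace invariant under left and right translations.

**Definition 1.** For $0<a<1$, the *fractional generator* $L$ acts on the matrix coefficients of $\rho$ as multiplication by $-\lambda_\rho^a$. Its curvature $\kappa_a$ is the largest $\kappa$ for which (1) holds for all $f\in\mathcal P$.

We use the representation
$$
\lambda^a=\int_0^\infty(1-e^{-s\lambda})\,\ell(s)\,ds,\qquad
\ell(s)=a\,b_a\,s^{-1-a},\qquad b_a^{-1}=\int_0^\infty s^{-a}e^{-s}ds .
$$
Note that $\int_S^\infty\ell=b_aS^{-a}$. The jump density of $L$ is
$$
w(x)=\int_0^\infty p_s(x)\,\ell(s)\,ds\in(0,\infty]. \tag{4}
$$
For a positive function $v$ on $G$, denote its harmonic and geometric means by
$$
\mathsf H(v)=\Big(\int v^{-1}dm\Big)^{-1},\qquad \mathsf G(v)=\exp\int\log v\,dm .
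$$

## 3. Curvature and mixing

### 3.1. A harmonic mean bound

Write $\delta_xf(g)=f(gx)-f(g)$. Part (i) of the next proposition is the familiar commutation computation, as in [8, 10]. Part (ii) adds the observation that every increment $\delta_xf$ has mean zero on a compact group, so its oscillation controls its value at a point.

**Proposition 1.**

(i) *For $f\in\mathcal P$,*
$$
\Gamma(f)=\frac12\int(\delta_xf)^2w(x)\,m(dx),\qquad
\Gamma_2(f)=\frac14\iint(\delta_y\delta_xf)^2w(x)w(y)\,m(dx)\,m(dy).
$$

(ii) *We have $\frac12\mathsf H(w)\le\kappa_a\le\lambda_*^a$.*

### 3.2. The order of the curvature

The two bounds in Proposition 1(ii) can be far apart. The main result shows that the lower one always has the right order, and identifies that order.

**Theorem 1.** *For every $a\in(0,1)$ there is a constant $C_a<\infty$, depending only on $a$, such that*
$$
\frac{b_a}{8}\,(2t_{\rm mix})^{-a}\;\le\;\frac12\mathsf H(w)\;\le\;\kappa_a\;\le\;C_a\,t_{\rm mix}^{-a}.
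$$

**Remark 1.** A bound on the mixing time in terms of curvature usually carries an extra factor, such as the logarithm of the diameter. The upper bound has no such factor. The reason is that $\Gamma$ controls jumps of every length when $a<1$.

**Remark 2.** Along a family of groups, $\kappa_a$ is comparable to the spectral gap $\lambda_*^a$ of $L$ exactly when $\lambda_*t_{\rm mix}$ stays bounded.

### 3.3. Dependence on the dimension

We write $\asymp$ for two-sided bounds with constants that depend only on $a$.

**Corollary 1.** *Let $P_t=e^{t\Delta}$ on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, or let $P_t$ be the walk on $\{-1,1\}^d$ in which each coordinate flips at rate $\frac12$. In both cases $\lambda_*=1$ and*
$$
\kappa_a\asymp\big(\log(d+1)\big)^{-a},\qquad d\ge1 .
$$

Taking a fractional power therefore creates positive curvature on the torus. On the hypercube, whose own curvature is $1$ in every dimension, it destroys the dimension-free bound.

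**Example 2.** Known mixing times give further cases. For the rate-one simple random walk on $\mathbb Z/N\mathbb Z$, $t_{\rm mix}$ has order $N^2$ [9], so $\kappa_a\asymp N^{-2a}$. For rate-one random transpositions of $N$ letters, $t_{\rm mix}$ has order $N\log N$ [5], so $\kappa_a\asymp(N\log N)^{-a}$.

## 4. The circle and fractional Brownian motion

### 4.1. Uniform positivity

Let $G=\mathbb T$, $P_t=e^{t\Delta}$ and $a=\gamma/2$. Then (4) becomes
$$
w_\gamma(x)=2\pi c_\gamma\sum_{k\in\mathbb Z}|x+2\pi k|^{-1-\gamma},\qquad
c_\gamma^{-1}=\int_{\mathbb R}\frac{1-\cos x}{|x|^{1+\gamma}}\,dx. \tag{5}
$$
Denote the curvature by $\kappa_{\mathbb T}(\gamma)$, and put $\kappa_+(\gamma)=\inf_N\kappa(\gamma,N)$.

The unit-variance fractional Gaussian noise with Hurst index $\gamma/2$ has spectral density $\frac12|e^{ix}-1|^2w_\gamma(x)$ with respect to $m$. By the Szegő–Kolmogorov formula, its one-step prediction error variance is
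$$
\sigma^2(\gamma)=\tfrac12\mathsf G(w_\gamma).
$$

**Theorem 2.** *For every $\gamma\in(0,2)$,*
$$
\kappa_+(\gamma)\ge\sigma^2(\gamma)>0,\qquad \kappa_+(\gamma)\ge\kappa_{\mathbb T}(\gamma)\ge\tfrac12\mathsf H(w_\gamma)>0 .
$$
*Moreover, $\sigma^2(1)=1$, and $\sigma^2(\gamma)\ge\frac12$ for $\gamma\le1$.*

### 4.2. The diffusive limit

Both constants vanish linearly as the generator approaches the Laplacian. The slopes involve
$$
\overline w(x)=2\pi\sum_{k\in\mathbb Z}|x+2\pi k|^{-3}.
$$

**Theorem 3.** *As $\gamma\uparrow2$,*
$$
\frac{\kappa_{\mathbb T}(\gamma)}{2-\gamma}\to\mathsf H(\overline w),\qquad
\frac{\kappa_+(\gamma)}{2-\gamma}\to\mathsf G(\overline w).
$$

**Remark 3.** Since $\overline w$ is not constant, $\mathsf H(\overline w)<\mathsf G(\overline w)$. For $\gamma$ near $2$, the matrices in (3) therefore strictly overestimate the curvature of the circle. Negative frequencies cannot be ignored.

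## 5. Conclusion

For conjugation-invariant processes on compact groups, every fractional generator has positive curvature. Up to constants, this curvature is a power of the inverse mixing time of the underlying process. Thus the pointwise inequality (1) detects total variation mixing, which the spectral gap does not determine. On the circle, the Hadamard square of the fractional Brownian covariance dominates a fixed multiple of that covariance for every Hurst index. Two questions remain: the exact constant at a general order, and whether the lower bound in Theorem 1 survives without conjugation invariance.

## References

1. D. Aldous, Some inequalities for reversible Markov chains, *J. London Math. Soc.* 25 (1982), 564–576.
2. D. Aldous and P. Diaconis, Strong uniform times and finite random walks, *Adv. in Appl. Math.* 8 (1987), 69–97.
3. D. Bakry and M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX*, Springer, 1985, 177–206.
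4. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
5. P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159–179.
6. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
7. R. Fontes, Bakry–Emery curvature of the fractional Laplacian via fractional Brownian covariance, arXiv:2602.19192, 2026.
8. B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete curvature and abelian groups, *Canad. J. Math.* 68 (2016), 655–674.
9. D. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.
10. A. Spener, F. Weber and R. Zacher, The fractional Laplacian has infinite dimension, *Comm. Partial Differential Equations* 45 (2020), 57–75.
11. U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.

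## Appendix: proofs

Parts A and B contain the proofs for Sections 3 and 4, respectively. Integrals over $G$ with no measure indicated are taken with respect to $m$.

### A. Section 3

**Proof of Proposition 1.** For $h\in\mathcal P$ we have
$$
Lh=\int_0^\infty(P_sh-h)\,\ell(s)\,ds .
$$
Apply this at $g$ to $h=(f-f(g))^2$. Since $h(g)=0$ and $Lh(g)=2\Gamma(f)(g)$, Tonelli's theorem gives the formula for $\Gamma(f)$. By polarization,
$$
\Gamma(f,Lf)=\frac12\int\delta_xf\;\delta_xLf\;w(x)\,m(dx).
$$
The functions $(\delta_xf)^2$, $x\in G$, lie in one finite-dimensional invariant subspace. Point evaluations span the dual of that subspace, so the integral defining $\Gamma(f)$ converges in it. Hence $L$ commutes with the integral. Also $L\delta_x=\delta_xL$, because translations preserve the span of the matrix coefficients of each $\rho$. Therefore
$$
\Gamma_2(f)=\frac12\int\Big\{\frac12L(\delta_xf)^2-\delta_xf\;L\delta_xf\Big\}w(x)\,m(dx)
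=\frac12\int\Gamma(\delta_xf)\,w(x)\,m(dx).
$$
This proves (i).

For (ii), invariance of $m$ gives $\int\delta_xf(gy)\,m(dy)=0$. Thus
$$
\delta_xf(g)=-\int\delta_y\delta_xf(g)\,m(dy).
$$
By the Cauchy–Schwarz inequality,
$$
\mathsf H(w)\,(\delta_xf(g))^2\le\int(\delta_y\delta_xf(g))^2w(y)\,m(dy).
$$
Integrating against $\frac14w(x)\,m(dx)$ gives $\Gamma_2(f)\ge\frac12\mathsf H(w)\Gamma(f)$.

Finally, $\int\Gamma(f)=-\int fLf$ and $\int\Gamma_2(f)=\int(Lf)^2$. Integrating (1) for a real eigenfunction with eigenvalue $-\lambda_*^a$ gives $\kappa_a\le\lambda_*^a$. ∎

**Proof of Theorem 1.** We begin with the lower bound, which uses the classical comparison of separation and total variation distance [2]. Let $s\ge2t_{\rm mix}$ and $x\in G$. The probability densities
$$
u(y)=p_{s/2}(y),\qquad v(y)=p_{s/2}(y^{-1}x)
$$
are each within total variation distance $\frac14$ of the constant $1$. Hence $\int\min(u,v)\ge\frac12$, and
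$$
p_s(x)=\int uv\ge\Big(\int\sqrt{uv}\Big)^2\ge\frac14 .
$$
By (4), $w\ge\frac14b_a(2t_{\rm mix})^{-a}$ everywhere. Proposition 1(ii) now gives the first two inequalities.

For the upper bound, write $\kappa=\kappa_a>0$. Let $q_t$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-t\lambda^a}$. Then
$$
Q_t:=e^{tL}=\int_0^\infty P_s\,q_t(s)\,ds .
$$
The one-sided stable density $q_1$ is bounded and is $O(s^{-1-a})$ at infinity [6, Sections XIII.6 and XVII.6]. So $B:=\sup_{s>0}q_1(s)/\ell(s)$ is finite and depends only on $a$. By scaling,
$$
q_t(s)\le B\,t\,\ell(s),\qquad s,t>0. \tag{6}
$$
The rest of the argument has three steps.

*Step 1: a gradient bound.* This is the standard interpolation of [4]. Let $f\in\mathcal P$ with $|f|\le1$, and put $\varphi(s)=Q_s\Gamma(Q_{t-s}f)$ for $0\le s\le t$. All functions involved stay in a finite-dimensional space, so differentiation is justified. We get
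$$
\varphi'(s)=2Q_s\Gamma_2(Q_{t-s}f)\ge2\kappa\,\varphi(s),\qquad \frac{d}{ds}Q_s\big[(Q_{t-s}f)^2\big]=2\varphi(s).
$$
Therefore
$$
1\ge Q_t(f^2)-(Q_tf)^2=2\int_0^t\varphi(s)\,ds\ge\frac{e^{2\kappa t}-1}{\kappa}\,\Gamma(Q_tf). \tag{7}
$$

*Step 2: the fractional process mixes in time of order $1/\kappa$.* For $h\in\mathcal P$ and $u>0$, Jensen's inequality, (6) and Proposition 1(i) give
$$
(Q_uh-h)^2\le\int_0^\infty\!\!\int(\delta_xh)^2p_s(x)\,m(dx)\,q_u(s)\,ds\le2Bu\,\Gamma(h).
$$
Take $u=1/\kappa$ and $h=Q_{j/\kappa}f$ for an integer $j\ge1$. By (7),
$$
\|Q_{(j+1)/\kappa}f-Q_{j/\kappa}f\|_\infty\le\Big(\frac{2B}{e^{2j}-1}\Big)^{1/2}\le2\sqrt B\,e^{-j}.
$$
By (A2), $Q_tf\to\int f$ as $t\to\infty$. Summing over $j\ge k$ yields
$$
\Big\|Q_{k/\kappa}f-\int f\Big\|_\infty\le4\sqrt B\,e^{-k}.
$$
Fix an integer $k\ge1$, depending only on $a$, such that $4\sqrt B\,e^{-k}\le\frac18$. Write
$$
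q=q_{k/\kappa},\qquad r=\int_0^\infty p_s\,q(s)\,ds .
$$
Evaluate the last bound at $e$ and use the density of $\mathcal P$. This gives $\|r-1\|_1\le\frac18$, that is,
$$
\int\min(r,1)\ge\frac{15}{16}. \tag{8}
$$

*Step 3: return to the original process.* We pass from a random time to a deterministic one by an averaging argument of the type introduced by Aldous [1]. Set
$$
S=(16Bb_ak/\kappa)^{1/a}.
$$
By (6), $\int_S^\infty q\le\frac1{16}$. Define
$$
r_S=\int_0^Sp_s\,q(s)\,ds,\qquad\theta=\min(r_S,1),\qquad\theta_s=\frac{\theta}{r_S}\,p_s,
$$
where the ratio is $0$ if $r_S\in\{0,\infty\}$. Then $0\le\theta_s\le p_s$ and $\int_0^S\theta_s\,q(s)\,ds=\theta$ almost everywhere. By (8), $\int\theta\ge\frac78$.

For $t>S$, put
$$
h_t=\int_0^SP_{t-s}\theta_s\;q(s)\,ds .
$$
Since $P_{t-s}p_s=p_t$, we have $0\le h_t\le p_t$. Also $\int h_t=\int\theta$. By symmetry of the semigroup,
$$
\|h_t\|_2^2=\int_0^S\!\!\int_0^S\langle\theta_s,P_{2t-s-s'}\theta_{s'}\rangle\,q(s)q(s')\,ds\,ds' .
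$$
The integrand is nonnegative. When $S<t<2S$, the variable $v=2t-s-s'$ lies in $(0,4S)$. Consequently,
$$
\int_S^{2S}\|h_t\|_2^2\,dt\le\frac12\int_0^{4S}\langle\theta,P_v\theta\rangle\,dv\le2S,
$$
because $0\le\theta\le1$. Choose $t\in(S,2S)$ with $\|h_t\|_2^2\le2$, and let $u=2/\lambda_*$.

Decompose $p_{t+u}=P_uh_t+P_u(p_t-h_t)$. The first term is within $\sqrt2\,e^{-2}$ of the constant $\int\theta$ in $L^2$, hence in $L^1$. The second term is nonnegative and has mass $1-\int\theta\le\frac18$. Thus
$$
D(t+u)\le\tfrac12\big(\sqrt2\,e^{-2}+\tfrac14\big)<\tfrac14 .
$$
Proposition 1(ii) gives $1/\lambda_*\le\kappa^{-1/a}$. We conclude that
$$
t_{\rm mix}\le2S+\frac2{\lambda_*}\le\big\{2(16Bb_ak)^{1/a}+2\big\}\,\kappa^{-1/a}.
$$
This is the upper bound. ∎

**Proof of Corollary 1.** By Theorem 1, it suffices to show that $t_{\rm mix}$ has order $\log(d+1)$.

In both examples the one-dimensional density is at least $1-2\sum_{n\ge1}e^{-tn}$. This is at least $1-\frac52e^{-t}$ when $e^{-t}\le\frac15$. Hence
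$$
D(t)\le1-\inf p_t\le\tfrac52\,d\,e^{-t},
$$
and $t_{\rm mix}\le\log(10d)$.

For the reverse bound, let $\chi(x)=\cos x$ on the circle and $\chi(x)=x$ on $\{-1,1\}$. Testing against $\chi(x_1)$ gives $D(t)\ge\frac12e^{-t}$, so $t_{\rm mix}\ge\log2$.

Next, $Z=\sum_i\chi(x_i)$ has mean $de^{-t}$ under $\mu_t$ and mean $0$ under $m$. Its variance is at most $d$ under both measures. If $de^{-t}\ge6\sqrt d$, Chebyshev's inequality applied to the event $\{Z\ge3\sqrt d\}$ gives $D(t)\ge\frac79$. Thus $t_{\rm mix}\ge\frac12\log d-\log6$. ∎

### B. Section 4

We work with two index sets: $I_+=\{1,2,\dots\}$ and $I_{\mathbb T}=\mathbb Z\setminus\{0\}$. Let $\mathsf M$ stand for $\mathsf G$ on the first and for $\mathsf H$ on the second.

Write $e_n(x)=e^{inx}$. For a finitely supported complex vector $c$ and a kernel $A$, put
$$
f_c=\sum_nc_n(e_n-1),\qquad A[c]=\sum_{n,n'}c_n\overline{c_{n'}}\,A(n,n').
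$$
For an even function $v\ge0$ with $\int|e_1-1|^2v<\infty$, define the real positive semidefinite kernel
$$
K_v(n,n')=\frac12\int(e_n-1)\overline{(e_{n'}-1)}\,v .
$$
Then $K_v[c]=\frac12\int|f_c|^2v$. Since $\int(1-\cos nx)\,w_\gamma=|n|^\gamma$, we have $K_{w_\gamma}=R_\gamma$.

Apply Proposition 1(i) to the real and imaginary parts of $f_c$, and use
$$
\delta_y\delta_xf_c(0)=\sum_nc_n(e_n(x)-1)(e_n(y)-1).
$$
The values of $\Gamma$ and $\Gamma_2$ at $0$, summed over the two parts, are $R_\gamma[c]$ and $(R_\gamma\circ R_\gamma)[c]$. By translation invariance, $\kappa_{\mathbb T}(\gamma)$ is therefore the best constant in $R_\gamma\circ R_\gamma\succeq\kappa R_\gamma$ on $I_{\mathbb T}$. By definition, $\kappa_+(\gamma)$ is the best constant on $I_+$.

The following lemma extracts a multiple of the all-ones kernel $J$ from $K_v$.

**Lemma B.1.** *Let $v$ be as above and bounded below by a positive constant. Then $K_v\succeq\frac12\mathsf M(v)J$ on either index set. Consequently, $K_v\circ A\succeq\frac12\mathsf M(v)A$ for every positive semidefinite kernel $A$.*

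*Proof.* We have $\int f_c=-\sum_nc_n$, so $J[c]=|\int f_c|^2$.

On $I_{\mathbb T}$, the Cauchy–Schwarz inequality gives $\mathsf H(v)\,|\int f_c|^2\le\int|f_c|^2v$.

On $I_+$, the function $f_c$ is an analytic polynomial. Subharmonicity gives $\log|\int f_c|\le\int\log|f_c|$. By Jensen's inequality,
$$
\int|f_c|^2v\ge\exp\int\log(|f_c|^2v)\ge\mathsf G(v)\,\Big|\int f_c\Big|^2 .
$$
The last assertion follows from the Schur product theorem. ∎

**Proof of Theorem 2.** The function $w_\gamma$ is bounded below by a positive constant. Lemma B.1 with $v=w_\gamma$ and $A=R_\gamma$ gives both lower bounds. The inequality $\kappa_+\ge\kappa_{\mathbb T}$ holds because $I_+\subset I_{\mathbb T}$.

Let $s_\gamma=\frac12|e_1-1|^2w_\gamma$. Since $\int\log|e_1-1|=0$, we have $\sigma^2(\gamma)=\mathsf G(s_\gamma)$. The Fourier coefficients of $s_\gamma$ are
$$
r_k=\tfrac12\big(|k+1|^\gamma-2|k|^\gamma+|k-1|^\gamma\big).
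$$
For $\gamma=1$ this gives $s_1=1$, so $\sigma^2(1)=1$. For $\gamma<1$, we have $r_k\le0$ when $k\ge1$, and $\sum_{k\ge1}2|r_k|=1$. Hence
$$
s_\gamma(x)=\sum_{k\ge1}2|r_k|\,(1-\cos kx)
$$
is a convex combination. Concavity of the logarithm and $\int\log(1-\cos kx)=-\log2$ give $\mathsf G(s_\gamma)\ge\frac12$. ∎

**Proof of Theorem 3.** Write $\varepsilon=2-\gamma\le\frac12$ and $R=R_\gamma$. Let $\kappa$ be the best constant on the chosen index set. From (5), $c_\gamma/\varepsilon\to1$. Hence $w_\gamma/\varepsilon\to\overline w$ pointwise away from $0$. Moreover, there are absolute constants $b,C>0$ such that
$$
b\le w_\gamma(x)/\varepsilon\le C|x|^{-3},\qquad0<|x|\le\pi. \tag{9}
$$

*Lower bound.* Fix $T\ge b$ and split $w_\gamma=v'+v''$ with $v'=\min(w_\gamma,T\varepsilon)$. By the Schur product theorem and Lemma B.1,
$$
R\circ R\succeq2K_{v'}\circ K_{v''}\succeq\mathsf M(v')\,K_{v''}. \tag{10}
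$$

It remains to control $K_{v'}$. The constant function $1$ has kernel $K_1=\frac12(\mathrm{Id}+J)$. So (9) gives $R\succeq\frac12b\varepsilon\,\mathrm{Id}$, and another application of the Schur product theorem yields
$$
(R\circ R)[c]\ge\tfrac12b\varepsilon\sum_n|n|^\gamma|c_n|^2 .
$$
Since $\gamma\ge\frac32$ and $1+2\sum_{n\ge1}n^{-3/2}<7$, the Cauchy–Schwarz inequality gives
$$
\int|f_c|^2=\sum_n|c_n|^2+\Big|\sum_nc_n\Big|^2\le7\sum_n|n|^\gamma|c_n|^2 .
$$
Therefore
$$
K_{v'}[c]\le\tfrac12T\varepsilon\int|f_c|^2\le\frac{7T}{b}\,(R\circ R)[c].
$$
Together with (10) and $R=K_{v'}+K_{v''}$, this shows that
$$
\frac{\varepsilon}{\kappa}\le\frac1{\mathsf M(v'/\varepsilon)}+\frac{7T\varepsilon}{b}.
$$
The functions $v'/\varepsilon$ take values in $[b,T]$ and converge pointwise to $\min(\overline w,T)$. Let $\varepsilon\to0$ and then $T\to\infty$. We obtain $\liminf\kappa/\varepsilon\ge\mathsf M(\overline w)$.

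*Upper bound.* Let $h$ be a trigonometric polynomial with $\int(1-e_1)^2h=1$. In the case of $I_+$, take $h$ analytic. Put $g=-(1-e_1)^2h$. Then $g(0)=g'(0)=0$ and $\int g=-1$. So $g=f_\beta$ for a vector $\beta$ supported on the index set, with
$$
\sum_n\beta_n=1,\qquad\sum_nn\beta_n=0 .
$$
Set $c_n=\beta_n/n$. On the finite support of $c$, (2) gives
$$
R(n,n')=nn'+\varepsilon U(n,n')+O(\varepsilon^2)
$$
for some kernel $U$. It follows that
$$
R[c]\to1,\qquad R[\beta]=\varepsilon U[\beta]+O(\varepsilon^2),\qquad(R\circ R)[c]=2\varepsilon U[\beta]+O(\varepsilon^2).
$$
Thus
$$
(R\circ R)[c]=2R[\beta]+O(\varepsilon^2)=\int|g|^2w_\gamma+O(\varepsilon^2).
$$
Since $|g(x)|^2=O(x^4)$, (9) and dominated convergence yield
$$
\limsup_{\varepsilon\to0}\frac\kappa\varepsilon\le\int|h|^2W,\qquad W=|1-e_1|^4\,\overline w. \tag{11}
$$
The weight $W$ is bounded. We now minimize over $h$.

On $I_+$, the constraint says that $h$ has constant term $1$. Szegő's theorem [11] states that the infimum of $\int|h|^2W$ over such analytic polynomials is $\mathsf G(W)$. This equals $\mathsf G(\overline w)$, because $\int\log|1-e_1|=0$.

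On $I_{\mathbb T}$, trigonometric polynomials are dense in $L^2(W\,dm)$. On that space the functional $h\mapsto\int(1-e_1)^2h$ has squared norm
$$
\int\frac{|1-e_1|^4}{W}=\int\frac1{\overline w}.
$$
So the infimum in (11) is $\mathsf H(\overline w)$.

In both cases $\limsup\kappa/\varepsilon\le\mathsf M(\overline w)$, which completes the proof. ∎
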